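\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\QID}{\mathsf{QID}}
\newcommand{\CQID}{\mathsf{CQID}}
\newcommand{\SID}{\mathsf{SID}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\muPA}{\mu\mathsf{PA}}
\newcommand{\CA}[1]{\Pi^1_{#1}\text{-}\mathsf{CA}_0}
\newcommand{\DC}[1]{\mathsf{D}_{#1}}
\newcommand{\pe}{\preccurlyeq}
\newcommand{\Lang}{\mathcal L}
\newcommand{\Mod}{\mathfrak M}
\newcommand{\Sets}{\mathcal S}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\New}{\mathrm{New}}
\newcommand{\First}{\mathrm{First}}

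\title{Inductive definitions for every level of comprehension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\"ollerfeld showed that $\CA2$ is arithmetically conservative over a first-order theory of nested inductive definitions. We find such a theory for every higher level of comprehension.

The theory $\QID_n$ quantifies over numbers only. It has inflationary inductive definitions of sets and of generalised quantifiers, the latter nested at most $n$ deep. We prove that $\CA{n+2}$ is a conservative extension of $\QID_n$ for all formulas, and that its provably $\Delta^1_2$ predicates are exactly those definable in $\QID_n$. It follows that cyclic and inductive proofs have the same theorems at every level.

The main tool is a lemma that replaces a Skolem function by an inductive definition. The same idea shows that $\ZF$ has the same $\Pi_2$ theorems as a theory of inductive definitions which has no power set axiom, uses only bounded formulas in its axioms, and holds in the hereditarily countable sets.
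\end{abstract}

\maketitle

\section{Introduction}

A comprehension axiom provides a set whose definition may quantify over all sets. An inductive definition builds a set from below, one stage at a time. Replacing the former by the latter is a long-standing aim of proof theory~\cite{BFPS}, and it has been achieved at the two lowest impredicative levels. The theory $\CA1$ has the same arithmetical theorems as the theory $\mathsf{ID}_{<\omega}$ of finitely iterated inductive definitions. By a theorem of M\"ollerfeld~\cite{Mol}, $\CA2$ has the same arithmetical theorems as the theory $\muPA$ of nested ones (see also~\cite{KM}). Neither first-order theory quantifies over sets.

Much of the cyclic proof theory of arithmetic rests on reductions of this kind. Simpson~\cite{Sim17} used $\ACA$ to show that cyclic arithmetic is Peano arithmetic. Das and Melgaard~\cite{DM} treated $\mathsf{ID}_{<\omega}$ through $\CA1$. Curzi and Melgaard~\cite{CM} used M\"ollerfeld's theorem to show that cyclic and inductive $\muPA$ have the same arithmetical theorems. In each case a cyclic proof is verified in second-order arithmetic, and conservativity leads back to the first-order theory. The sequence stops at $\CA2$: as far as we know, no first-order theory of inductive definitions has been matched with a higher level.

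Several principles of higher strength have been studied, but they fall between the levels. Welch~\cite{Wel} places arithmetical quasi-inductive definitions strictly between $\CA2$ and $\CA3$. Hachtman~\cite{Hac} ties $\Pi^1_2$ monotone induction to $\Sigma^0_3$ determinacy. Montalb\'an and Shore~\cite{MS} show that determinacy for $n$-fold differences of $\Pi^0_3$ sets lies strictly between $\CA{n+1}$ and $\CA{n+2}$ in consistency strength. Pacheco and Yokoyama~\cite{PY} do obtain exact results at every level, but in terms of reflection principles and chains of coded models.

In this paper we obtain the missing theories by letting inductions define \emph{generalised quantifiers}, that is, predicates of sets. An operator may apply the current stage of the quantifier to sets that it has defined, but it cannot quantify over sets. Operators need not be monotone. We write $\QID_n$ for the theory in which inductions on quantifiers are nested at most $n$ deep, while inductions on numbers are nested freely. Its cyclic version is $\CQID_n$. Every formula $\chi$ has a second-order reading $\chi^+$, which is logically equivalent to $\chi$ when $\chi$ is arithmetical.

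Our main theorem says that one level of nesting is worth exactly one level of comprehension.

\begin{thm}\label{thm:main}
Let $n\geq0$ and let $\chi$ be a formula of $\QID_n$ without free quantifier variables. Then
\[
\QID_n\vdash\chi\quad\Longleftrightarrow\quad
\CQID_n\vdash\chi\quad\Longleftrightarrow\quad
\CA{n+2}\vdash\chi^+ .
\]
Moreover, if $\CA{n+2}\vdash\exists Y\chi^+(Y)$, then $\QID_n\vdash\chi(S)$ for some set term $S$.
\end{thm}

In particular, $\bigcup_n\QID_n$ has the arithmetical theorems of full second-order arithmetic. The last clause yields a syntax for the provably $\Delta^1_2$ predicates of each level (Corollary~\ref{cor:delta}). The equivalence of $\QID_0$ with $\CA2$ is in substance due to M\"ollerfeld, whose thesis also treats nested non-monotone inductions on numbers. The new cases are $n\geq1$, and our proof does not use his theorem.

Figure~\ref{fig:tour} shows the argument. To remove comprehension we introduce Skolem functions and then replace each of them by an inductive definition, which collects witnesses until the given proof has no new one to offer. This is a transfinite form of the substitution method of Hilbert and Ackermann~\cite{Ack}, and is closest to Avigad's nested update procedures for Peano arithmetic~\cite{AviU}. Our use of term models follows the model-theoretic proofs of the theorems of Parsons and Buss~\cite{AviS}. For the converse we show that an induction on quantifiers, although it ranges over all sets, can be run to completion on a countable family of them. Finding that family costs one level of comprehension.

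\begin{figure}[t]
\[
\begin{tikzcd}[row sep=large,column sep=huge]
\QID_n\vdash\chi \arrow[r,"\text{Thm.~\ref{thm:cyclic}}"] &
\CQID_n\vdash\chi \arrow[d,"\text{Thm.~\ref{thm:cyclic}}"]\\
\CA{n+2}\vdash\chi^+ \arrow[u,"\text{Thm.~\ref{thm:witness}}"] &
\DC{n+2}\vdash\chi^+ \arrow[l,"\text{(F3)}"]
\end{tikzcd}
\]
\caption{The proof of Theorem~\ref{thm:main}. Here $\DC k$ is strong $\Sigma^1_k$ dependent choice.}
\label{fig:tour}
\end{figure}

The method extends to set theory. We define a theory $\SID$ of rudimentary set operations and inductively defined functions. It has no power set axiom, and all its axioms are universal closures of bounded formulas.

\begin{thm}\label{thm:zf}
For every $\Delta_0$ formula $\chi(x,y)$ of set theory, $\ZF\vdash\forall x\exists y\,\chi$ if and only if $\SID\vdash\exists y\in t(x)\,\chi$ for some term $t$. The functions defined by terms of $\SID$ without function variables are exactly the $\Sigma_1$-definable functions that $\ZF$ proves total.
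\end{thm}

For comparison, Rathjen~\cite{Rat} identifies the provably total $\Sigma_1$ functions of a fragment of Kripke--Platek set theory with the primitive recursive set functions. Arai~\cite{Ara} bounds the provably existing countable ordinals of $\ZF$ by iterated Mostowski collapses.

\subsection*{Outline of the paper}
Section~\ref{sec:theories} defines $\QID_n$. Section~\ref{sec:upper} interprets it in second-order arithmetic, and Section~\ref{sec:lower} proves conservativity and witnessing. Section~\ref{sec:cyclic} treats cyclic proofs and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:zf} proves Theorem~\ref{thm:zf}.

\subsection*{Preliminary definitions}
Our languages of arithmetic have symbols for the primitive recursive functions. A \emph{$\beta_k$-model} is a countable coded $\omega$-model that agrees with the universe on $\Sigma^1_k$ formulas with parameters in the model. For $k\geq2$, $\DC k$ denotes strong $\Sigma^1_k\text{-}\mathsf{DC}_0$. We use the following standard facts from~\cite{Sim09}. The first three are in Sections VII.6 and VII.7 there.
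\begin{itemize}
\item[(F1)] $\DC k$ proves $\Pi^1_k$ comprehension, $\Sigma^1_k$ choice and $\Sigma^1_k$ dependent choice.
\item[(F2)] $\DC k$ proves that every set belongs to a $\beta_k$-model.
\item[(F3)] $\DC2$ is equivalent to $\CA2$, and $\DC k$ is $\Pi^1_4$-conservative over $\CA k$.
\item[(F4)] $\CA1$ proves that, of any two well-orders, one is isomorphic to an initial segment of the other.
\item[(F5)] Over $\ACA$, every $\Pi^1_1$ formula is equivalent to the well-foundedness of an arithmetically defined linear order. For each $j\geq1$ there is a $\Pi^1_j$ formula $U_j(X,Y)$ such that every $\Sigma^1_{j+1}$ formula is equivalent over $\ACA$ to $\exists Y\,U_j(A,Y)$, where the set $A$ is arithmetically defined from its free variables.
\end{itemize}
We identify an element of a well-order with the initial segment below it. The symbol $\infty$ stands above all ordinals.

\section{Arithmetical theories of inductively defined quantifiers}\label{sec:theories}

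\subsection{Language of arithmetic with stage comparison}

There are variables of three levels: number variables $x,y,z$ of level $0$, set variables $X,Y,Z$ of level $1$, and quantifier variables $Q,R$ of level $2$. Only number variables can be quantified. We take the stage comparison relation of an induction~\cite{Mos} as primitive. Stages are also explicit in J\"ager's theories of non-monotone induction~\cite{Jag}.

\begin{defi}[Terms and formulas]
The following are generated simultaneously.
\begin{itemize}
\item \emph{Terms of level $0$} are the terms of arithmetic. For $i\in\{0,1\}$, \emph{terms of level $i+1$} are abstracts $\lambda w.\psi$, with $w$ a variable of level $i$ and $\psi$ a formula. Terms of level $1$ are \emph{set terms}. A variable $W$ of positive level, used as a term, stands for $\lambda w.W(w)$.
\item Let $\phi(W,w,\vec P)$ be a formula, where $w$ has level $i\in\{0,1\}$, $W$ has level $i+1$, and $\vec P$ lists all other free variables, of any levels. Then $\sigma_\phi$ is a \emph{stage symbol of level $i$}.
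\item \emph{Formulas} are built by $\neg$, $\wedge$ and $\forall x$ from three kinds of atoms: equations between number terms; $W(u)$, with $W$ a variable one level above the term $u$; and $\sigma_\phi(u,v,\vec\pi)$, where $u,v$ have the level of $\sigma_\phi$ and $\vec\pi$ are terms matching $\vec P$.
\end{itemize}
\end{defi}

Substituting $\lambda w.\psi$ for $W$ replaces $W(u)$ by $\psi[u/w]$. A stage symbol is a constant: substitution acts on its arguments and never on $\phi$.

We write $u\pe v$ for $\sigma_\phi(u,v,\vec\pi)$ when $\phi$ and $\vec\pi$ are understood, and then omit $\vec\pi$ from $\phi$ too. The objects compared, numbers or sets, are called \emph{keys}. We put
\[
u\prec v:=u\pe v\wedge\neg\,v\pe u,\qquad
I:=\lambda w.\,w\pe w,\qquad I_v:=\lambda w.\,w\prec v .
\]
The formula $u\doteq v$ means $u=v$ at level $0$ and $\forall x(u(x)\leftrightarrow v(x))$ at level $1$.

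\begin{defi}[Depth]
The \emph{depth} of a formula or term is the greatest depth of a stage symbol occurring in it, or $0$ if there is none. The depth of a symbol $\sigma_\phi$ of level $i$ is the depth of $\phi$ plus $i$. The language $\Lang_n$ consists of the expressions of depth at most $n$.
\end{defi}

Since substitution creates no new symbols, each $\Lang_n$ is closed under substitution.

\subsection{Interpreting inductive definitions}

Fix values for the parameters of $\sigma_\phi$. For each ordinal $\gamma$, let $I^\gamma$ be the collection of keys $u$ such that $\phi(I^\eta,u)$ holds for some $\eta<\gamma$. Let $|u|$ be the least $\gamma$ such that $\phi(I^\gamma,u)$ holds, or $\infty$ if there is none. In the standard model, $u\pe v$ means that $|u|\neq\infty$ and $|u|\leq|v|$. Thus $I$ is the inflationary fixed point of $\phi$, and $I_v$ consists of the keys that enter before $v$.

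\subsection{The theories $\QID_n$}

\begin{defi}
$\QID_n$ consists of classical first-order logic, the axioms of Peano arithmetic with induction for $\Lang_n$, and all $\Lang_n$-instances of the following schemes.
\begin{itemize}
\item[(Ext)] $u\doteq v\to(\psi(u)\leftrightarrow\psi(v))$, for $u,v$ of level $0$ or $1$.
\item[(Ord)] $u\pe v\wedge v\pe w\to u\pe w$, \quad $u\pe v\to u\pe u$, \quad $u\pe u\to u\pe v\vee v\pe u$.
\item[(Fix)] $u\pe v\leftrightarrow u\prec v\vee\phi(I_v,u)$.
\item[(Cl)] $\phi(I,u)\to u\pe u$.
\item[(Min)] $\exists x\,\psi(x)\to\exists x\big(\psi(x)\wedge\forall y(\psi(y)\to\neg\,u(y)\prec u(x))\big)$, where $x,y$ are not free in the parameters of $\prec$.
\end{itemize}
\end{defi}

This is a first-order theory, in which variables of positive level act as uninterpreted predicate letters. Each atom can be regarded as a relation in its free number variables, with axioms matching substitution of number terms into the atom with substitution into the relation. So completeness and compactness apply. Theorems of $\QID_n$ are closed under substitution of $\Lang_n$-terms for variables.

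\begin{exa}[Least fixed points]
Let $\phi(X,x)$ be provably monotone in $X$. Then $I$ is closed under $\phi$ by (Cl). Suppose that $\psi$ is closed under $\phi$ and that $x$ is $\prec$-minimal with $I(x)\wedge\neg\psi(x)$. Then $I_x\subseteq\psi$ and $\phi(I_x,x)$, so $\psi(x)$ after all. Hence $I$ is the least fixed point. Least fixed points inherit monotonicity in parameters, so $\QID_0$ contains $\muPA$.
\end{exa}

\begin{exa}[Well-orders]\label{exa:wo}
For a set term $\alpha$ coding a linear order, take the operator $\forall y(y<_\alpha x\to X(y))$ and put $\Acc(\alpha):=\forall x\,I(x)$. The symbol used here has depth $0$.

If $\Acc(\alpha)$ holds, then $y<_\alpha x$ implies $y\prec x$ by (Fix). So (Min) gives transfinite induction along $\alpha$ for all $\Lang_n$-formulas. If $\Acc(\alpha)$ fails, then by (Cl) the complement of $I$ is non-empty and has no $<_\alpha$-minimal element.
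\end{exa}

\begin{exa}[An induction on sets]
By the previous example, the hyperjump of $Z$ is given by a term $H(Z)$ of depth $0$. For arithmetical $A$, the operator $\phi(Q,Z):=A(Z)\vee Q(H(Z))$ gives a symbol of depth $1$. Here $I(Z)$ says that some finite iterate of the hyperjump of $Z$ satisfies $A$.
\end{exa}

\section{Formalising the semantics in second-order arithmetic}\label{sec:upper}

The stages of an induction on sets are third-order objects. We approximate them by countable tables that answer enough queries for the induction to proceed.

\subsection{Oracles and runs}

\begin{defi}
Add to second-order arithmetic two letters $Q^+,Q^-$ for each quantifier variable $Q$. The \emph{$\Sigma$-formulas} are generated by $\wedge,\vee,\forall x,\exists x,\exists X$ from the atoms $Q^\pm(X)$ and the $\Pi^1_1$ formulas without the new letters.

An \emph{oracle} $q$ is a pair of formulas $q^+(X),q^-(X)$ of second-order arithmetic, possibly with parameters, to be substituted for $Q^+,Q^-$. It is \emph{consistent} if no set satisfies both. It is \emph{$k$-total} if both formulas are $\Sigma^1_k$ and every set satisfies exactly one of them. Inclusions, unions and intersections are taken componentwise.
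\end{defi}

A $\Sigma$-formula that holds for some oracles also holds for larger ones. We call this \emph{monotonicity}. Statements about oracles below are schemes.

\begin{lem}[Countable support]\label{lem:support}
Let $k\geq2$. For every $\Sigma$-formula $\xi$ with $\Sigma^1_k$ oracles, $\DC k$ proves the following.
\begin{enumerate}
\item $\xi$ is equivalent to a $\Sigma^1_k$ formula with the same parameters.
\item Let $M$ be a $\beta_k$-model containing the set parameters of $\xi$ and of its oracles. If $\xi$ holds, then it still holds when one of its oracles $q$ is replaced by $q\cap M$.
\end{enumerate}
\end{lem}
\begin{proof}
Item (1) follows from $\Sigma^1_k$ choice. Item (2) is by induction on $\xi$. An oracle atom is applied to a set parameter, which lies in $M$. If $\exists X\xi'(X)$ holds, then by (1) it has a witness in $M$, to which the induction hypothesis applies. The other cases are immediate.
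\end{proof}

\begin{defi}[Translation]\label{def:transl}
To each formula $\chi$ we assign $\Sigma$-formulas $\chi^+$ and $\chi^-$, read as ``$\chi$ is verified'' and ``$\chi$ is refuted''. If $\chi$ is $s=t$ or $X(t)$, they are $\chi$ and $\neg\chi$. Further,
\begin{gather*}
(\neg\chi)^\pm:=\chi^\mp,\qquad(\chi\wedge\psi)^+:=\chi^+\wedge\psi^+,\qquad(\chi\wedge\psi)^-:=\chi^-\vee\psi^-,\\
(\forall x\chi)^+:=\forall x\chi^+,\qquad(\forall x\chi)^-:=\exists x\chi^-,\qquad
Q(S)^\pm:=\exists Y(S\Downarrow Y\wedge Q^\pm(Y)),
\end{gather*}
where $(\lambda x.\psi)\Downarrow Y$ stands for $\forall x((x\in Y\wedge\psi^+)\vee(x\notin Y\wedge\psi^-))$.

Let $\sigma_\phi$ have level $i$, and fix numbers, sets and oracles for its parameters. A \emph{run of length $\alpha$} is a triple $(C,\alpha,r)$ as follows.
\begin{itemize}
\item $C$ is a family of keys: all numbers if $i=0$, and a coded countable family of sets if $i=1$.
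\item $\alpha$ is a well-order and $r\colon C\to\alpha\cup\{\infty\}$. For $i=1$, this means a function on indices that respects equality of the sets indexed.
\item Put $q_\gamma:=(\{u\in C:r(u)<\gamma\},\{u\in C:r(u)\geq\gamma\})$. For all $\gamma\in\alpha$ and $u\in C$,
\begin{equation}\label{eq:run}
r(u)=\gamma\ \to\ \phi^+(q_\gamma,u),\qquad\qquad r(u)>\gamma\ \to\ \phi^-(q_\gamma,u).
\end{equation}
\end{itemize}
If $i=1$, then $q_\gamma$ is an arithmetical oracle. If $i=0$, it consists of a set and its complement, and we identify it with that set. The run is \emph{complete} if $\alpha$ has a greatest element $\tau$, its \emph{top}, which is not a value of $r$.

The formula $\sigma_\phi^+(u,v,\vec P)$ says that some complete run has $u,v\in C$ and satisfies
\begin{equation}\label{eq:read}
r(u)\neq\infty\ \wedge\ r(u)\leq r(v).
\end{equation}
The formula $\sigma_\phi^-(u,v,\vec P)$ says the same with \eqref{eq:read} negated. To translate an atom $\sigma_\phi(u,v,\vec\pi)$, insert its arguments into $\sigma_\phi^\pm$. Number terms are substituted directly, a set term $S$ is evaluated by $\exists Y(S\Downarrow Y\wedge\dots)$, and a term $\lambda X.\psi$ supplies the oracle $(\psi^+,\psi^-)$.
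\end{defi}

\begin{lem}[Consistency]\label{lem:cons}
For consistent oracles, $\DC2$ proves the following.
\begin{enumerate}
\item $\chi^+$ and $\chi^-$ do not both hold.
\item Let $(C,\alpha,r)$ and $(C',\alpha',r')$ be runs for the same symbol and parameters, with $\alpha$ an initial segment of $\alpha'$. Let $u\in C\cap C'$. Then $r(u)=\gamma\leftrightarrow r'(u)=\gamma$ for all $\gamma\in\alpha$. If the first run is complete, then $r(u)=r'(u)$.
\end{enumerate}
\end{lem}
\begin{proof}
We use simultaneous induction on formulas and symbols.

For (2), argue by arithmetical transfinite induction on $\gamma$, for all common keys at once. Agreement below $\gamma$ makes $q_\gamma\cup q'_\gamma$ consistent. If $r(u)=\gamma\neq r'(u)$, then $r'(u)>\gamma$. By \eqref{eq:run} and monotonicity, both $\phi^+$ and $\phi^-$ then hold of $q_\gamma\cup q'_\gamma$ and $u$. This contradicts (1) for $\phi$. The other direction is symmetric. If the first run is complete, then $(C,\alpha',r)$ is also a run, because $q_\gamma=q_\tau$ for $\gamma\geq\tau$. This gives the last assertion.

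For (1), the induction hypothesis shows that each set argument of an atom has at most one value, and that each argument of level $2$ supplies a consistent oracle. The case $Q(S)$ follows at once. The case of a stage atom follows from (2) and (F4). The other cases are immediate.
\end{proof}

\subsection{Existence of complete runs}

The next theorem is where depth is converted into comprehension.

\begin{thm}[Totality]\label{thm:total}
Let $k\geq2$ and $d\geq0$. For $k$-total oracles, $\DC{k+d}$ proves the following.
\begin{enumerate}
\item $\chi^+\vee\chi^-$, for each formula $\chi$ of depth at most $d$.
\item For each symbol of depth at most $d$, every countable family of keys is included in the keys of a complete run.
\end{enumerate}
\end{thm}
\begin{proof}
We use simultaneous induction on formulas and symbols, for all $k$ and $d$ at once.

For (1), only atoms need attention. By the induction hypothesis and Lemmas~\ref{lem:support} and~\ref{lem:cons}, the body $\psi$ of an argument has complementary $\Sigma^1_k$ translations. So set arguments have values by comprehension, and arguments of level $2$ supply $k$-total oracles. This settles $Q(S)$, and reduces stage atoms to (2).

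For (2), let $\sigma_\phi$ have level $i$ and fix its parameters. As $\phi$ has depth at most $d-i$, item (1) for $\phi$ is available for $(k+i)$-total oracles, and hence also for $k$-total ones. When $i=0$, we agree that intersecting with a model has no effect.

\smallskip\noindent\emph{Step 1: the stages.}
For a well-order $\alpha$, let $J_\alpha^+(u)$ say that $u$ is a key of a run of length $\alpha$ with $r(u)\neq\infty$. Let $J_\alpha^-(u)$ say the same with $r(u)=\infty$. The pair $J_\alpha$ is $\Sigma^1_k$, is consistent, and depends only on the order type of $\alpha$. Call $\alpha$ \emph{good} if $J_\alpha$ is total.

Any run can be cut down to a length $\gamma\in\alpha$ by sending the values $\geq\gamma$ to $\infty$. Hence $q_\gamma\subseteq J_\gamma$. By \eqref{eq:run}, monotonicity and consistency, every run therefore satisfies
\begin{equation}\label{eq:least}
r(u)=\text{the least $\gamma\in\alpha$ with $\phi^+(J_\gamma,u)$, or $\infty$ if there is none.}
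\end{equation}
In particular, if $\gamma$ is good, then $J^+_\gamma(u)$ holds exactly when $\phi^+(J_\eta,u)$ holds for some $\eta<\gamma$.

\smallskip\noindent\emph{Step 2: runs on a model.}
Suppose every $\gamma\in\alpha$ is good. Let $M$ be a $\beta_k$-model containing the parameters and an isomorphic copy of each $\gamma\in\alpha$. Let $C$ consist of all numbers if $i=0$, and of the sets of $M$ if $i=1$. Define $r$ on $C$ by \eqref{eq:least}, using $\Sigma^1_k$ comprehension. We claim that $(C,\alpha,r)$ is a run.

By Step 1, $q_\gamma=J_\gamma\cap M$ for $\gamma\in\alpha$. If $r(u)=\gamma$, then $\phi^+(J_\gamma,u)$. If $r(u)>\gamma$, then $\phi^-(J_\gamma,u)$ by (1) for $\phi$. Lemma~\ref{lem:support}, applied with the copy of $\gamma$ in $M$, replaces $J_\gamma$ by $q_\gamma$ in both statements. This is \eqref{eq:run}.

\smallskip\noindent\emph{Step 3: every well-order is good.}
Suppose every $\gamma\in\alpha$ is good. By (F2), the model in Step 2 can be chosen to contain $\alpha$ and any given key. So $\alpha$ is good. Goodness is $\Sigma^1_k$ if $i=0$ and $\Pi^1_{k+1}$ if $i=1$. Since $i\leq d$, comprehension for this property is available, and the claim follows by transfinite induction.

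\smallskip\noindent\emph{Step 4: the induction closes.}
Let $J^+(u)$ say that $r(u)\neq\infty$ in some run with key $u$, and let $J^-$ be its negation. As $J^+$ is $\Sigma^1_k$, the pair $J$ is a set if $i=0$ and a $(k+1)$-total oracle if $i=1$.

Choose a $\beta_{k+i}$-model $M$ containing the parameters and the given family of keys. Let $\delta$ be the ordered sum of all well-orders in $M$. Then $\delta$ is a well-order at least as long as each of them. Each $\gamma\in\delta$ has a copy in $M$, since $M$ is closed under finite sums and initial segments. Step 2 gives a run $(C,\delta,r)$ on $M$.

If $u\in C$ and $J^+(u)$, then a witnessing run exists in $M$. Its length is at most $\delta$, so $r(u)\neq\infty$ by Lemma~\ref{lem:cons}. The converse is trivial. Thus the pair $q_\delta$ determined by our run is $J\cap M$.

By (1) for $\phi$ and Lemma~\ref{lem:support}, both with $k+i$ in place of $k$, every $u\in C$ satisfies $\phi^+(q_\delta,u)$ or $\phi^-(q_\delta,u)$. Change $r(u)$ from $\infty$ to $\delta$ whenever $\phi^+(q_\delta,u)$ holds. The result is a run of length $\delta+1$. A key with value $\delta$ in this run would satisfy $J^+$, and so could not have had the value $\infty$ before. Hence no key has value $\delta$, and the run is complete.
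\end{proof}

In the standard model, an induction on formulas and stages shows that a complete run assigns to each key $u$ its true stage $|u|$. So $\chi^+$ expresses the intended meaning of $\chi$.

\subsection{Formalising soundness for $\QID_n$}

By Lemma~\ref{lem:cons} and Theorem~\ref{thm:total} with $k=2$, the theory $\DC{n+2}$ proves $\chi^-\leftrightarrow\neg\chi^+$ for $\chi\in\Lang_n$ and $2$-total oracles. So the translation yields $\Delta^1_2$ formulas and commutes with the connectives and quantifiers. It also commutes with substitution:
\begin{equation}\label{eq:subst}
S\Downarrow Y\ \to\ \big(\chi(S)^\pm\leftrightarrow\chi^\pm(Y)\big),\qquad
\chi(\lambda X.\psi)^\pm\leftrightarrow\chi^\pm\big((\psi^+,\psi^-)\big).
\end{equation}
Both statements follow by induction on $\chi$, the second using the first at atoms $Q(S)$. Stage atoms cause no difficulty, since substitution affects only their arguments and $\sigma_\phi^\pm$ depends only on the values of those.

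\begin{thm}[Soundness]\label{thm:sound}
If $\QID_n\vdash\chi$ and $\chi$ has no free quantifier variables, then $\DC{n+2}\vdash\chi^+$.
\end{thm}
\begin{proof}
Replace the free quantifier variables of the proof by $\lambda X.\,0=1$. It remains to check the axioms. Induction follows from $\Sigma^1_2$ comprehension, and (Ext) from \eqref{eq:subst}.

For the other axioms, take one complete run containing the keys involved. For (Min) these are the values of all the terms $u(x)$, which form a coded family by comprehension. On the keys of this run, $\pe$ is given by \eqref{eq:read}. This proves (Ord) and (Min).

For (Fix), let $\gamma=\min(r(v),\tau)$. Then $q_\gamma$ is included in the interpretation of $I_v$. If $r(u)<\gamma$, both sides of (Fix) hold. Otherwise $u\prec v$ fails, and $u\pe v$ holds exactly when $r(u)=\gamma$. By \eqref{eq:run}, monotonicity and \eqref{eq:subst}, this is exactly when $\phi(I_v,u)$ holds.

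For (Cl), note that $q_\tau$ is included in the interpretation of $I$. If $r(u)=\infty$, then $\phi^-(q_\tau,u)$, so $\phi(I,u)$ fails.
\end{proof}

\section{From comprehension to inductive definitions}\label{sec:lower}

\subsection{Eliminating Skolem functions}

A predicate of keys can store a partial function from keys to sets. For $u$ of level $0$, let $u*y$ be the code of the pair $(u,y)$. For $u$ of level $1$, let $u*y$ be the term for $\{2x:u(x)\}\cup\{2y+1\}$. In both cases $u*y\doteq v*z$ is provably equivalent to $u\doteq v\wedge y=z$. For $F$ one level above $u$, we read $F(u*0)$ as ``$u$ has an entry'', and we define the entry to be
\[
F[u]:=\lambda y.\,F(u*(y+1)).
\]

\begin{defi}[Skolem schemes]
Let $F$ be a variable of level $i+1$. Let $\theta(w,Y)$ be a formula not containing $F$, where $w$ has level $i$ and no other number variable is free. An \emph{instance of the Skolem scheme for $(F,\theta)$} is the universal closure, in the number variables, of a formula
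\[
\theta(u,S)\to\theta(u,F[u]).
\]
The terms $u$ and $S$ may contain $F$ anywhere, including in parameters of stage symbols.
\end{defi}

\begin{lem}[Elimination]\label{lem:elim}
Given finitely many instances for $(F,\theta)$ of depth at most $d$, there is a term $G$ of depth at most $d+i$ such that $\QID_{d+i}$ proves each instance with $G$ substituted for $F$. The free variables of $G$ are among those of the instances, and do not include $F$.
\end{lem}
\begin{proof}
Using pairing, definition by cases and (Ext), we can derive the given instances in $\QID_d$ from a single one,
\[
\forall z\,\big(\theta(u(F,z),S(F,z))\to\theta(u(F,z),F[u(F,z)])\big).
\]
So it suffices to treat this instance. Define
\begin{align*}
\New(F,z)&:=\theta(u(F,z),S(F,z))\wedge\neg F(u(F,z)*0),\\
\First(F,z)&:=\New(F,z)\wedge\forall z'<z\,\neg\New(F,z'),\\
\phi(F,w)&:=\exists z\,\Big(\First(F,z)\wedge\big(w\doteq u(F,z)*0\\
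&\hspace{7em}\vee\exists y\,(S(F,z)(y)\wedge w\doteq u(F,z)*(y+1))\big)\Big).
\end{align*}
Each stage of $\phi$ takes the first witness offered for a key without an entry and stores it. Let $G$ be the fixed point $I$ of $\phi$. It has depth at most $d+i$. The instance for $I$ follows from two claims.

\smallskip\noindent\emph{Claim 1: $\neg\New(I,z)$ for all $z$.}
Otherwise $\First(I,z)$ holds for some $z$, by induction on numbers. Then $\phi(I,u(I,z)*0)$, so $I(u(I,z)*0)$ by (Cl). This contradicts $\New(I,z)$.

\smallskip\noindent\emph{Claim 2: $I(v*0)\to\theta(v,I[v])$ for every key $v$.}
Put $a:=v*0$ and assume $I(a)$. By (Fix) we have $\phi(I_a,a)$. So there is $z$ with $\First(I_a,z)$ and $v\doteq u(I_a,z)$. Put $T:=S(I_a,z)$. Then $\theta(v,T)$ holds, and since $z$ is unique,
\begin{equation}\label{eq:entry}
\phi(I_a,v*(y+1))\leftrightarrow T(y).
\end{equation}
By (Ext) it is enough to show $I[v]\doteq T$. Fix $y$ and put $b:=v*(y+1)$.

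If $T(y)$, then $b\pe a$ by \eqref{eq:entry} and (Fix), and so $I(b)$ by (Ord).

Conversely, assume $I(b)$. Then $\phi(I_b,b)$, so there is $z'$ with $\First(I_b,z')$ and $v\doteq u(I_b,z')$. This gives both $\phi(I_b,a)$ and $\neg I_b(a)$. The former yields $a\pe b$ by (Fix), and the latter then yields $b\pe a$. As $b\prec a$ fails, (Fix) gives $\phi(I_a,b)$. Hence $T(y)$ by \eqref{eq:entry}.
\end{proof}

A \emph{Skolem sequence} is a sequence $(F_j,\theta_j)_{j\geq1}$ of such pairs, with distinct variables $F_j$, in which $\theta_j$ contains no $F_l$ with $l\geq j$.

\begin{cor}\label{cor:elim}
Suppose that exactly $n$ variables of a Skolem sequence have level $2$. For every finite set of instances of depth $0$, there is a substitution of $\Lang_n$-terms for the $F_j$ that turns them all into theorems of $\QID_n$.
\end{cor}
\begin{proof}
Let $j$ be greatest such that $F_j$ occurs in the instances. Replace $F_j$ everywhere by the term that Lemma~\ref{lem:elim} provides for its own instances, or by the empty predicate if it has none. Those instances become theorems, and remain theorems under later substitutions. For $l<j$, an instance for $(F_l,\theta_l)$ becomes another such instance, because $F_j$ does not occur in $\theta_l$. Now repeat. The depth grows by at most one at a variable of level $2$, and does not grow at a variable of level $1$.
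\end{proof}

\subsection{Term models of comprehension}

Fix $n$. For a model $\Mod$ of $\QID_n$, let $\Sets$ be the family of sets defined in $\Mod$ by set terms \emph{of depth $0$} with number parameters. By (Ext), a member of $\Sets$ can be substituted into a formula without regard to the term that defines it. The structure $(\Mod,\Sets)$ satisfies induction and comprehension for formulas of depth $0$ with parameters in $\Sets$. In particular it is a model of $\ACA$.

We now choose a Skolem sequence of depth $0$. By (F5) and Example~\ref{exa:wo}, there is a formula $\theta_1(X,Y)$ of depth $0$ that is equivalent to $U_1(X,Y)$ in every such structure. Let $F_1,\dots,F_n$ have level $2$. For $1\leq j\leq n$, use (F5) to write $\neg U_{j+1}(X,Y)$ as $\exists Z\,U_j(A_j,Z)$, with $A_j$ arithmetical in $X,Y$, and put
\[
\theta_{j+1}(X,Y):=\neg\theta_j(A_j,F_j[A_j]).
\]
The sequence starts with $(F_1,\theta_1),\dots,(F_n,\theta_n)$. It continues through all formulas $\theta(w,Y)$ of depth $0$ whose only free number variable is $w$. Each of these is paired with a variable of level $1$ that occurs neither in it nor earlier in the sequence. The Skolem variables can be chosen to avoid any given finite set of variables.

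\begin{lem}\label{lem:model}
If $\Mod$ satisfies all instances of depth $0$ for this sequence, then $(\Mod,\Sets)\vDash\CA{n+2}$.
\end{lem}
\begin{proof}
For each pair $(F,\theta)$ of the sequence and each key $u$ in the structure,
\[
\exists Y\in\Sets\ \theta(u,Y)\quad\Longleftrightarrow\quad\theta(u,F[u]).
\]
By induction on $j\leq n+1$, it follows that $\theta_j$ is equivalent to $U_j$. So any $\Sigma^1_{n+2}$ formula $\xi(x)$ with parameters is equivalent to $\exists Y\,\theta_{n+1}(A,Y)$, with $A$ arithmetical in $x$ and the parameters. Replace the set parameters by their defining terms, and code all number parameters into one number $c$. Then $\xi(x)$ takes the form $\exists Y\,\theta(x*c,Y)$ for a formula $\theta(w,Y)$ in the sequence. If $F$ is its Skolem variable, $\xi(x)$ is equivalent to $\theta(x*c,F[x*c])$. This has depth $0$, so it defines a member of $\Sets$.
\end{proof}

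Lemma~\ref{lem:model} and Corollary~\ref{cor:elim} already give conservativity for arithmetical sentences. To cover all formulas, we show that runs in $\Sets$ compute the stage relations of $\Mod$ correctly.

\begin{lem}[Reflection]\label{lem:refl}
Let $\Mod\vDash\QID_n$ and $\chi\in\Lang_n$. Assign numbers and members of $\Sets$ to the free variables of $\chi$ of levels $0$ and $1$. To each free quantifier variable assign an $\Lang_n$-term $R$ with number parameters, and an oracle $q$ that is \emph{correct} for $R$: in $\Mod$, $R$ holds of the members of $q^+$ and fails of the members of $q^-$.

If $(\Mod,\Sets)\vDash\chi^+$, then $\Mod\vDash\chi$. If $(\Mod,\Sets)\vDash\chi^-$, then $\Mod\vDash\neg\chi$.
\end{lem}
\begin{proof}
We use induction on formulas and symbols. By the induction hypothesis, $S\Downarrow Y$ implies $S\doteq Y$, and $(\psi^+,\psi^-)$ is correct for $\lambda X.\psi$. By (Ext), it remains to show that $\pe$ agrees with \eqref{eq:read} on the keys of any complete run $(C,\alpha,r)$ in $\Sets$. Below, all keys are taken from $C$.

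Let $P(\gamma)$ say: whenever $r(u)=\gamma\leq r(v)$, we have $u\pe v$, and $u\prec v$ if $r(v)>\gamma$. This is an $\Lang_n$-formula. Since $\alpha$ is a well-order in $(\Mod,\Sets)$, Example~\ref{exa:wo} gives $\Acc(\alpha)$, so we may prove $P$ by transfinite induction.

Assume $P$ below $\gamma$. We may suppose that some key has value at least $\gamma$. By (Min), choose a $\prec$-minimal such key $m$. Keys with value below $\gamma$ are $\prec m$ by the assumption, and the other keys are not, by minimality. So $q_\gamma$ is correct for $I_m$; at level $0$ the two are coextensive. By \eqref{eq:run}, the induction hypothesis for $\phi$, and (Fix),
\begin{equation}\label{eq:m}
r(u)\geq\gamma\ \to\ (u\pe m\leftrightarrow r(u)=\gamma).
\end{equation}
Let $r(u)=\gamma$. Then $u\pe m$, and $m\pe u$ by minimality. If also $r(v)=\gamma$, then $u\pe m\pe v$. If $r(v)>\gamma$, then $v\pe u$ fails, since it would give $v\pe m$. So $u\prec v$ by (Ord). This proves $P(\gamma)$.

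Finally, let $r(u)=\infty$ and apply \eqref{eq:m} at the top $\tau$. Then both $u\pe m$ and $m\pe m$ fail, so $u\pe u$ fails by (Ord). Together with $P$ and (Ord), this shows that $u\pe v$ is equivalent to \eqref{eq:read} for all keys $u,v$.
\end{proof}

\subsection{Witnessing}

\begin{thm}\label{thm:witness}
Let $\chi(Y)\in\Lang_n$ have no free quantifier variables. If $\CA{n+2}\vdash\exists Y\chi^+(Y)$, then $\QID_n\vdash\chi(S)$ for a set term $S$ of $\Lang_n$ whose free variables are among the other free variables of $\chi$. In particular, $\CA{n+2}\vdash\chi^+$ implies $\QID_n\vdash\chi$.
\end{thm}
\begin{proof}
Treat the free number variables of $\chi$ as constants, and choose the Skolem variables outside $\chi$. Consider the theory consisting of $\QID_n$, all Skolem instances of depth $0$, and the universal closures of $\neg\chi(S)$ for all set terms $S$ of depth $0$.

Suppose it has a model $\Mod$. By Lemma~\ref{lem:model} and the hypothesis, $\chi^+(Y)$ holds for some $Y\in\Sets$. By Lemma~\ref{lem:refl}, $\Mod\vDash\chi(Y)$, which is impossible. So the theory is inconsistent.

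Hence finitely many Skolem instances prove $\exists z\,\chi(S(z))$ over $\QID_n$, where we have merged finitely many terms into $S(z)$ by cases. By the least number principle and (Ext), they prove $\chi(S')$, where $S'$ is the $\Lang_n$-term for ``$S(z)$ with the least $z$ such that $\chi(S(z))$''. Now apply the substitution of Corollary~\ref{cor:elim}. It fixes $\chi(Y)$ and turns the instances into theorems, so we obtain the required term. Any superfluous free variables are replaced by closed terms.

For the last statement, take $Y$ not to occur in $\chi$.
\end{proof}

\begin{cor}\label{cor:delta}
A predicate of numbers and sets is provably $\Delta^1_2$ in $\CA{n+2}$ if and only if it is provably equivalent to $\chi^+$ for some $\chi\in\Lang_n$ without free quantifier variables.
\end{cor}
\begin{proof}
By Lemmas~\ref{lem:support} and~\ref{lem:cons}, $\CA2$ proves that $\chi^+$ and $\chi^-$ are incompatible and $\Sigma^1_2$. The universal closure of $\chi^+\vee\chi^-$ is therefore $\Pi^1_3$, and $\CA{n+2}$ proves it by Theorem~\ref{thm:total} and (F3).

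Conversely, suppose that $\exists Y\xi_0$ and $\exists Y\xi_1$ are provably complementary, with $\xi_0,\xi_1\in\Pi^1_1$. By (F5), Example~\ref{exa:wo} and Theorem~\ref{thm:sound}, each $\xi_j$ is provably equivalent to $\psi_j^+$ for some $\psi_j$ of depth $0$. Theorem~\ref{thm:witness} gives $S$ with $\QID_n\vdash\psi_0(S)\vee\psi_1(S)$. By Theorem~\ref{thm:sound}, \eqref{eq:subst} and (F3), $\exists Y\xi_0$ is provably equivalent to $\psi_0(S)^+$.
\end{proof}

\section{Cyclic proofs for inductively defined quantifiers}\label{sec:cyclic}

We now replace induction and (Min) by infinite descent. As in~\cite{Sim17}, traces follow terms. We allow substitution for set variables along cycles, so a descent may pass through sets that are not given in advance as a definable sequence.

\begin{defi}[Cyclic proofs]
Sequents consist of $\Lang_n$-formulas without free quantifier variables. The rules are those of classical sequent calculus with cut and equality, together with substitution of $\Lang_n$-terms for variables of levels $0$ and $1$. The initial sequents include (Ext), (Ord), (Fix), (Cl), and the axioms of arithmetic other than induction. Among the latter we count $x=0\vee\exists y(x=y+1)$ and $y<y+1$.

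A \emph{measure} is either a number term, ordered by $<$, or a term together with a stage relation $\prec$ of its level, parameters included. Measures are also taken from $\Lang_n$ and have no free quantifier variables. A \emph{cyclic derivation} is a finite rooted graph of rule instances, with finitely many measures attached to each node. A measure $m$ at a conclusion is \emph{linked} to a measure $m'$ at a premise in the following cases.
\begin{itemize}
\item The rule is a substitution $\vartheta$, and $m=\vartheta(m')$.
\item The rule is of another kind, its eigenvariable (if any) does not occur in $m$, and either $m'=m$, or the two measures have the same ordering and the premise has the hypothesis that $m'$ is strictly below $m$. In the latter case the link \emph{progresses}.
\end{itemize}
The derivation is a \emph{$\CQID_n$-proof} if every infinite path has a tail carrying a sequence of linked measures that progresses infinitely often.
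\end{defi}

\begin{thm}\label{thm:cyclic}
Let $\chi\in\Lang_n$ have no free quantifier variables. If $\QID_n\vdash\chi$, then $\CQID_n\vdash\chi$. If $\CQID_n\vdash\chi$, then $\DC{n+2}\vdash\chi^+$.
\end{thm}
\begin{proof}
For the first statement, remove free quantifier variables by substitution. It remains to derive (Min) and induction. Let $H$ be $\forall x(\psi(x)\to\exists y(\psi(y)\wedge u(y)\prec u(x)))$. The sequent $H,\psi(x)\Rightarrow$ follows by logic from $H,\psi(y),u(y)\prec u(x)\Rightarrow$. The latter follows from the former by substitution and weakening. The measures $u(x),u(y),u(x),\dots$ progress on each turn of this cycle. This proves (Min). With $<$ in place of $\prec$ we get the least number principle, and hence induction.

The second statement follows by the method of~\cite{Sim17,CM}. For a fixed proof, the condition on infinite paths is a true inclusion between the languages of two fixed B\"uchi automata. Every such inclusion is provable in $\ACA$~\cite{Sim17,KMPS}.

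Now argue in $\DC{n+2}$, reading formulas through their translations. Suppose that the root is false under some assignment of numbers and sets to the finitely many variables of the proof. Initial sequents are true by Theorem~\ref{thm:sound}. A false conclusion has a false premise, where the assignment changes in only two cases. An eigenvariable receives a counterexample, and at a substitution the variables receive the values of the substituted terms. This relation between successive nodes and assignments is $\Sigma^1_2$. So dependent choice gives an infinite path of false sequents.

Take a progressing sequence of measures along this path, and let $K_j$ be the value of its $j$-th term. By \eqref{eq:subst} and $\Sigma^1_2$ induction, all its orderings agree on the family $(K_j)_j$. Hence $K_{j+1}$ equals $K_j$ or is strictly below it in one fixed ordering, and the latter happens infinitely often. For $<$ this is absurd. For $\prec$, a complete run containing all $K_j$ turns it into an infinite descent in a well-order.
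\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:cyclic} leads from $\QID_n\vdash\chi$ through $\CQID_n\vdash\chi$ to $\DC{n+2}\vdash\chi^+$. Over $\CA2$ the universal closure of $\chi^+$ is $\Pi^1_3$, so (F3) gives $\CA{n+2}\vdash\chi^+$. Theorem~\ref{thm:witness} closes the circle and provides the witnessing terms.
\end{proof}

\section{Inductive definitions for Zermelo--Fraenkel set theory}\label{sec:zf}

\subsection{The theory $\SID$}

We now define functions on sets inductively. The language has set variables and unary function variables, and the latter are never quantified. Its terms are
\[
x,\quad\emptyset,\quad\omega,\quad\{s,s'\},\quad\textstyle\bigcup_{x\in s}s',\quad\{x\in s\mid\psi\},\quad F(s),\quad I_t(s,\vec\pi),
\]
where $\psi$ is a bounded formula. \emph{Bounded formulas} are built by connectives and quantifiers $\forall x\in s$ from the atoms $s\in s'$, $s=s'$ and $\sigma_t(u,v,\vec\pi)$. Here the keys $u,v$ are pairs of terms. The symbols $I_t$ and $\sigma_t$ are introduced for each previously formed term $t(F,x,\vec P)$. The parameters $\vec\pi$ are terms or abstracts $\lambda x.s$ matching $\vec P$.

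The operator associated with $t$ is
\[
\phi(F,(x,y)):=\ y\in t(F,x)\ \wedge\ \big(F(x)=\emptyset\vee y\subseteq x\big).
\]
One starts from the constant function $\emptyset$ and repeatedly adds $y$ to $F(x)$ whenever $\phi$ holds. Thus a value may be chosen freely once, and afterwards it can only acquire subsets of its argument. As before we write $u\pe v$ for $\sigma_t(u,v,\vec\pi)$, and we put
\[
I:=\lambda x.\,I_t(x,\vec\pi),\qquad I_v:=\lambda x.\,\{y\in I(x)\mid(x,y)\prec v\}.
\]

\begin{defi}
$\SID$ is the first-order theory with the following axioms:
\begin{itemize}
\item extensionality, foundation, and the statement that $\omega$ is the first limit ordinal;
\item the defining axioms of $\emptyset$, pairs, unions and separation terms;
\item $y\in I(x)\leftrightarrow(x,y)\pe(x,y)$, together with (Ord), (Fix) and (Cl);
\item every non-empty set of keys has a $\prec$-minimal element.
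\end{itemize}
\end{defi}

All of these can be written as universal closures of bounded formulas.

\subsection{Interpreting $\SID$ in $\ZF$}

\begin{lem}\label{lem:zfupper}
$\SID$ has an interpretation in $\ZF$ that leaves the universe and $\in$ unchanged. Under it, each term without function variables defines a provably total $\Sigma_1$ function.
\end{lem}
\begin{proof}
We follow Section~\ref{sec:upper}. Oracles are now graphs of definable partial functions. The $\Sigma$-formulas are built from $\Delta_0$ formulas and these graphs by $\wedge$, $\vee$, bounded $\forall$, and $\exists$. By Collection, a $\Sigma$-formula without oracles is $\Sigma_1$, and a true $\Sigma$-formula stays true when an oracle is restricted to a suitable set.

We define $\Sigma$-formulas $s\Downarrow z$ and $\psi^\pm$ by recursion. The basic constructs evaluate their subexpressions and apply the corresponding operation. For instance, $(\bigcup_{x\in s}s')\Downarrow z$ says that there are $a$ and a function $g$ on $a$ with $s\Downarrow a$, with $s'(x)\Downarrow g(x)$ for all $x\in a$, and with $z=\bigcup\operatorname{ran}g$. An abstract $\lambda x.s$ supplies the oracle $s(x)\Downarrow z$.

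A \emph{run} for $t$ is a sequence $(f_\gamma)_{\gamma\leq\alpha}$ of functions with a common domain $c$. We require that $t(f_\gamma,x)$ has a value for all $x\in c$ and $\gamma<\alpha$, and that
\begin{equation}\label{eq:setrun}
f_\gamma(x)=\{y:\phi(f_\eta,(x,y))\text{ for some }\eta<\gamma\}.
\end{equation}
The run is \emph{complete} if $\alpha=\tau+1$ and $f_{\tau+1}=f_\tau$. For $x\in c$, let $r(x,y)$ be the $\gamma$ with $y\in f_{\gamma+1}(x)\setminus f_\gamma(x)$, or $\infty$ if there is none. From a complete run we read off $I(x)$ as $f_\tau(x)$, and $\pe$ by \eqref{eq:read}.

\smallskip\noindent\emph{Values are unique.}
This is by induction on expressions. Two runs agree on their common domain, by induction on $\gamma$: if $f_\gamma\cup f'_\gamma$ is a function, then uniqueness for $t$ and monotonicity give $t(f_\gamma,x)=t(f'_\gamma,x)$. A complete run can be prolonged by repeating $f_\tau$. So complete runs give the same answers.

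\smallskip\noindent\emph{Values exist when the oracles are total.}
Again we use induction on expressions, and only the inductive symbols need an argument. Let $F_\gamma$ be the class function obtained as the union of the $\gamma$-th members of all runs. Say that $c$ \emph{supports} $(G,x)$ if $t(G{\restriction}c,x)$ has a value. If $G$ is total, some set supports $(G,x)$, by the induction hypothesis for $t$.

Suppose $F_\gamma$ is total for all $\gamma<\alpha$. By monotonicity these functions satisfy \eqref{eq:setrun}. Given $c_0$, let $c_{m+1}$ be the least $V_\xi\supseteq c_m$ that supports $(F_\gamma,x)$ for all $x\in c_m$ and $\gamma<\alpha$. The restrictions of the $F_\gamma$ to $\bigcup_m c_m$, followed by the function given by \eqref{eq:setrun} at $\alpha$, form a run. So every $F_\alpha$ is total.

Next, $F_\infty(x):=\bigcup_\gamma F_\gamma(x)$ is a set. Indeed, if $F_\gamma(x)\neq\emptyset$, then $F_\infty(x)\subseteq F_\gamma(x)\cup\mathcal P(x)$. By Replacement this value is reached at some ordinal.

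Given $c_0$, define increasing sequences as follows. Let $\tau_m$ be least such that $F_{\tau_m}$ and $F_\infty$ agree on $c_m$. Let $c_{m+1}$ be the least $V_\xi\supseteq c_m$ that supports $(F_\infty,x)$ and $(F_\gamma,x)$ for all $x\in c_m$ and $\gamma\leq\tau_m$. Put $c=\bigcup_mc_m$ and $\tau=\sup_m\tau_m$. Then $F_\tau$, $F_{\tau+1}$ and $F_\infty$ agree on $c$. So $(F_\gamma{\restriction}c)_{\gamma\leq\tau+1}$ is a complete run whose domain includes $c_0$.

\smallskip\noindent\emph{The axioms hold.}
Interpret free function variables by the constant function $\emptyset$. Evaluation commutes with substitution, as in \eqref{eq:subst}. Take a complete run whose domain contains the first components of the keys involved. Then $f_\tau$ is a restriction of $I$, and $f_{\min(r(v),\tau)}$ is a restriction of $I_v$. The inductive axioms now follow from \eqref{eq:setrun} exactly as in Theorem~\ref{thm:sound}. The others are immediate.
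\end{proof}

By L\'evy's absoluteness theorem, $\mathsf{ZFC}$ proves that the hereditarily countable sets are closed under these $\Sigma_1$ functions. They therefore form a model of $\SID$.

\subsection{From $\ZF$ to $\SID$}

The term model below is a set-theoretic version of the one used to prove Parikh's theorem~\cite{Par}.

\begin{proof}[Proof of Theorem~\ref{thm:zf}]
Lemma~\ref{lem:zfupper} gives the implication from right to left. For the converse, treat $x$ as a constant $c$. Call a term \emph{closed} if it has no free set variables; it may contain $c$ and function variables.

Enumerate the bounded formulas $\theta_j(x,y)$, $j\geq1$. Choose distinct function variables $F_0,F_1,\dots$ such that $F_j$ does not occur in $\theta_1,\dots,\theta_j$. For each closed term $b$, consider the \emph{instances}
\begin{align*}
&\forall x,y\in b\,\big(y\subseteq x\to y\in F_0(x)\big),\\
&\forall x,y\in b\,\big(\theta_j(x,y)\to\exists y'\in F_j(x)\,\theta_j(x,y')\big)\qquad(j\geq1).
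\end{align*}

\smallskip\noindent\emph{Elimination.}
We show that any finite set of instances becomes provable in $\SID$ under some substitution for the $F_j$. As in Corollary~\ref{cor:elim}, we treat the greatest $j$ first. By taking unions we may assume that it has one instance, with bound $b(F_j)$.

If $j\geq1$, substitute for $F_j$ the function $I$ associated with
\[
t(F,x):=\{y\in b(F)\mid\theta_j(x,y)\}.
\]
By (Fix), every $y\in I(x)$ satisfies $\theta_j(x,y)$. If some $y\in b(I)$ satisfies $\theta_j(x,y)$, then $I(x)\neq\emptyset$, for otherwise (Cl) would put $y$ in $I(x)$. This proves the instance. If $j=0$, use $t(F,x):=\{y\in b(F)\mid y\subseteq x\}$. The instance then follows directly from (Cl).

\smallskip\noindent\emph{The term model.}
Suppose that $\SID$ proves $\exists y\in t\,\chi(c,y)$ for no closed $t$. By elimination and compactness, $\SID$ has a model $\Mod$ that satisfies all instances, and also $\forall y\in t\,\neg\chi(c,y)$ for all closed $t$. Let $N$ consist of the elements that belong in $\Mod$ to the value of some closed term.

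The class $N$ contains $c$ and $\omega$. It is transitive, since $\bigcup_{x\in b}x$ is closed whenever $b$ is. It is closed under all terms, since $a\in b$ implies $s(a)\in\bigcup_{x\in b}\{s(x)\}$, and likewise for several arguments. For $a\in N$, the instances give
\[
\exists y\in N\ \theta_j(a,y)\quad\Longleftrightarrow\quad\exists y\in F_j(a)\ \theta_j(a,y).
\]
By induction, coding tuples by pairs, every formula of set theory is therefore equivalent over $N$ to a bounded formula.

So $N$ satisfies Separation. It satisfies Collection, with a collecting set of the form $\bigcup_{x\in a}F_j(\langle x,p\rangle)$, where $p$ codes the parameters. It satisfies Power Set, because $F_0(a)$ contains every subset of $a$ in $N$. The remaining axioms of $\ZF$ are inherited from $\Mod$. Finally $N\vDash\forall y\,\neg\chi(c,y)$, so $\ZF$ does not prove $\forall x\exists y\,\chi$.

\smallskip\noindent\emph{Provably total functions.}
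Suppose $\ZF\vdash\forall x\exists!y\exists z\,\chi$, with $\chi\in\Delta_0$. Apply the first part to $\forall x\exists p\,\exists y,z\in p\,\chi$, and take the union of the resulting term. We obtain $t(x)$ with $\SID\vdash\exists y,z\in t(x)\,\chi$, and we may replace its function variables by $\lambda x.\emptyset$. The function is then defined by $\bigcup\{y\in t(x)\mid\exists z\in t(x)\,\chi\}$. The converse is Lemma~\ref{lem:zfupper}.
\end{proof}

\section{Conclusions and future works}

We have matched each theory $\CA{n+2}$ with a first-order theory of inductive definitions, both in what it proves and in which $\Delta^1_2$ predicates it can define. This carries the equivalence of cyclic and inductive proofs studied in~\cite{Sim17,DM,CM} through all of second-order arithmetic. The same elimination of Skolem functions gives a calculus for the provably total $\Sigma_1$ functions of $\ZF$.

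Our operators are not monotone, and Lemma~\ref{lem:elim} relies on this when it tests whether a key already has an entry. At depth $0$, M\"ollerfeld's theorem shows that positive operators give the same arithmetical theorems. We have not determined whether each higher level can be matched exactly by a positive calculus. The reductions also give no ordinal notations by themselves. It would be interesting to know whether the absence of set quantifiers in $\QID_n$ helps to construct them.

\end{document}
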